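\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[unicode]{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
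\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\begin{document}
\title{Invariant metrics, elements of rank three and\\ finite type linear Lie algebras on the symplectic 4-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alekseevsky and Santi which lists the maximal finite type subalgebras of $\fsp(V)$, for $V$ the real symplectic $4$-space, and of its corollary that a finite type subalgebra has zero first prolongation. We show that a finite type subalgebra either preserves a pseudo-Euclidean metric or contains an endomorphism of rank three. The first case gives four of the seven entries of the list and the second gives the other three. The proof uses linear algebra and $\fsl_2$-triples, and no previous classification of subalgebras. Finally, we prove in any dimension that a finite-dimensional transitive graded Lie algebra of symplectic vector fields is affine, unless its linear isotropy algebra preserves a nonzero isotropic subspace.
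\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

Let $(V,\Omega)$ be a real symplectic vector space and $\fh\subset\fsp(V)$ a subalgebra. One says that $\fh$ has \emph{finite type} if its Cartan prolongations $\fh^{(k)}$ vanish for large $k$. If $\fh$ is the linear isotropy algebra of a homogeneous symplectic manifold $(M=G/K,\omega)$, with $G$ acting almost effectively, then the graded Lie algebra associated with $\mathrm{Lie}(G)$ lies in
$$\fh^{(\infty)}=V+\fh+\fh^{(1)}+\cdots\;.$$
The finite type subalgebras are therefore a natural starting point for the description of such manifolds in a fixed dimension.

For $\dim V=4$ they were determined by D.\ V.\ Alekseevsky and A.\ Santi \cite[Theorem 1]{AS}, and the purpose of this paper is to give a simpler proof of their result. We keep their notation: $\fsp_2(\bR)=\fsp(V)$ is viewed as the space $S^2V$ of quadratic polynomials in a symplectic basis $p_1,p_2,q_1,q_2$, and $P=\Span(p_1,p_2)$, $Q=\Span(q_1,q_2)$.

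\begin{Th}[Alekseevsky--Santi]\label{thm:1}
A subalgebra of $\fsp_2(\bR)$ has finite type if and only if it is conjugate under $\mathrm{Sp}_2(\bR)$ to a subalgebra of one of the following, where $\epsilon=\pm1$:
\begin{itemize}
\item[(1)] the compact algebra $\fu_2$;
\item[(2)] the algebra $\fu_{1,1}=\fsl(H)\oplus\fso(E)$, acting on the tensor product $V=H\otimes E$ of a symplectic plane and a Euclidean plane;
\item[(3)] the stabilizer $Q\vee P\cong\fgl(P)$ of the Lagrangian planes $P$ and $Q$;
\item[(4)] the image $\fsl_2^4(\bR)$ of $\fsl_2(\bR)$ in its representation on $V=S^3\bR^2$;
\item[(5)] $\fso_2(\bR)\oplus\bR\,\mathrm{diag}(1,-1)=\Span(p_1^2+q_1^2,\;p_2q_2)$;
\item[(6)] $D_{4,12}=\Span(p_1q_1+\epsilon p_2^2,\;p_2q_1)$;
\item[(7)] $\Span(p_2^2+q_2^2+\epsilon p_1^2)$.
\end{itemize}
Each of them is maximal among the finite type subalgebras, and no finite type subalgebra has dimension greater than $4$.
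\end{Th}

\begin{Cor}[Alekseevsky--Santi]\label{cor:1}
Every finite type subalgebra $\fh\subset\fsp_2(\bR)$ satisfies $\fh^{(1)}=0$.
\end{Cor}

The proof in \cite{AS}, the only one known to us, descends from the maximal subalgebras of $\fsp_2(\bR)\cong\fso(2,3)$, taken from \cite{PSWZ}. The subalgebras of three of them are examined by means of Goursat's lemma, the tables of subalgebras of the similitude algebra of $\bR^{1,2}$ \cite{PWSZ} and Chevalley--Eilenberg cohomology, and the resulting lists are then merged. It also relies on the criterion that $\fh$ has finite type exactly when $\fh^\bC$ has no element of rank one, see \cite{Wil}, and on a theorem of Kobayashi and Nagano. We mention that all the subalgebras of $\fsp_2(\bC)$ have been tabulated by Douglas and Repka \cite{DR}.

None of these results is needed here. We look instead at the ranks of the elements of $\fh^\bC$. If $\fh$ has finite type then rank one is excluded for a trivial reason, and three possibilities remain:
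\begin{itemize}
\item all ranks are even: then $\fh$ preserves a metric (\S\ref{sec:even}) and so lies in (1), (2), (3) or (5) (\S\ref{sec:metric});
\item there is a non-nilpotent element of rank three: then $\fh$ lies in (6) or (7) (\S\ref{sec:mixed});
\item there is a nilpotent element of rank three: then $\fh$ lies in (4) (\S\ref{sec:nilp}).
\end{itemize}
In \S\ref{sec:proof} we check the maximality and show directly that the seven algebras have zero first prolongation.

Some of our ingredients already occur in \cite{AS}. The observation that a pencil of binary quadratic forms contains a square is in \cite[\S3.2]{AS}, while invariant complex and paracomplex structures and the Jordan decomposition serve in \cite[\S3.4]{AS} to decide which algebras are maximal. Splitting a subalgebra into the eigenspaces of a semisimple element is a standard device, used for instance in \cite{DR}.

The list of maximal subalgebras is used once more in \cite{AS}, to prove a dichotomy for homogeneous symplectic $4$-manifolds \cite[Theorem 2]{AS}. In \S\ref{sec:graded}, on which the proof of Theorem \ref{thm:1} does not depend, we show that it can be avoided there too.

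\begin{Th}\label{thm:2}
Let $V$ be a real symplectic vector space of any dimension and $\fg=V+\fh+\fg^1+\cdots+\fg^k$ a finite-dimensional graded subalgebra of $\fsp(V)^{(\infty)}$. If $\fg^1\neq0$, then $\fh$ preserves a nonzero isotropic subspace of $V$.
\end{Th}

For $\dim V=4$, Theorem \ref{thm:2} and Corollary \ref{cor:1} give the dichotomy: either $\fg=V+\fh$, or $\fh$ is an infinite type subalgebra of the stabilizer of a line or of a Lagrangian plane.

\section{Metric subalgebras of \texorpdfstring{$\fsp_2(\bR)$}{sp2(R)}}

\subsection{Preliminaries on quadratic polynomials and prolongations}

Let $(V,\Omega)$ be a $4$-dimensional symplectic space over $\bK=\bR$ or $\bC$. Symplectic bases are normalized by $\Omega(q_i,p_j)=\delta_{ij}$, and we set $V_i=\Span(p_i,q_i)$. The identification $S^2V=\fsp(V)$ and the Lie bracket are given by
$$uv:w\mapsto\Omega(u,w)v+\Omega(v,w)u\;,\qquad [X,uv]=(Xu)v+u(Xv)\;.$$
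The rank of an endomorphism equals that of the corresponding quadratic form. The eigenspace decompositions of $\ad(p_1q_1)$ and $\ad(p_1q_1+p_2q_2)$ are
\begin{align}
\fsp(V)&=\bK q_1^2+q_1V_2+(\bK p_1q_1+S^2V_2)+p_1V_2+\bK p_1^2\;,\label{eq:gr1}\\
\fsp(V)&=S^2Q+Q\vee P+S^2P\;,\label{eq:gr2}
\end{align}
with eigenvalues $-2,-1,0,1,2$ and $-2,0,2$, respectively. We shall use the following standard facts.
\begin{itemize}
\item[(a)] The generalized eigenspaces $V(\lambda),V(\mu)\subset V^\bC$ of $X\in\fsp(V)$ are orthogonal unless $\lambda+\mu=0$. In particular the eigenvalues of $X$ come in pairs $\pm\lambda$.
\item[(b)] The semisimple and nilpotent parts $X_s,X_n$ of $X$ belong to $\fsp(V)$, and $\ad X_s$, $\ad X_n$ are those of $\ad X$. Being polynomials in $\ad X$, they preserve every subalgebra which contains $X$.
\item[(c)] Over $\bC$, an element of rank one is a square $v^2$ and an element of rank two is a product $uv$ of independent vectors. In a suitable symplectic basis, $uv$ is a multiple of the semisimple element $p_1q_1$ if $\Omega(u,v)\neq0$, and it is the nilpotent element $p_1p_2$ otherwise.
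\item[(d)] (Jacobson--Morozov, \cite[Ch.\ III, \S11]{Jac}.) A nonzero nilpotent element $X$ of a semisimple Lie algebra over $\bK$ belongs to an $\fsl_2$-triple $(X,T,F)$, that is, $[T,X]=2X$, $[T,F]=-2F$, $[X,F]=T$.
\end{itemize}

The prolongation $\fh^{(k)}$ is the space of polynomials in $S^{k+2}V$ whose partial derivatives of order $k$ all lie in $\fh$. It commutes with complexification and respects inclusions.

\begin{Lem}\label{lem:1}
Let $\fh$ be a subalgebra of $\fsp_2(\bC)$.
\begin{itemize}
\item[1.] If $\fh$ has finite type, then it contains no nonzero square.
\item[2.] If $\fh$ contains no nonzero square, then $\dim(\fh\cap S^2U)\leq1$ for every plane $U\subset V$.
\end{itemize}
\end{Lem}
\begin{proof}
If $v^2\in\fh$ then $v^{k+2}\in\fh^{(k)}$ for all $k$. The discriminant has a nontrivial zero on any $2$-dimensional subspace of $S^2U$, and such a zero is a square.
\end{proof}

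\subsection{List of the metric subalgebras}\label{sec:metric}

\begin{Def}
A subalgebra $\fh\subset\fsp(V)$ is {\rm metric} if it preserves a nondegenerate symmetric bilinear form on $V$.
\end{Def}

The symmetric bilinear forms are the forms $\Omega(A\,\cdot,\cdot)$ with $A\in\fsp(V)$. Hence \emph{$\fh$ is metric if and only if it commutes with an invertible element of $\fsp(V)$}, that is, the determinant is not identically zero on its centralizer. It follows that a real subalgebra $\fh$ is metric if and only if $\fh^\bC$ is.

The elements of a metric subalgebra are skew-symmetric, so they have even rank. Moreover $\fh^{(1)}=0$, for the reason that makes the Levi-Civita connection unique: a trilinear form which is symmetric in its first two arguments and skew-symmetric in its last two is zero.

\begin{Prop}\label{prop:metric}
A subalgebra of $\fsp_2(\bR)$ is metric if and only if it is conjugate to a subalgebra of (1), (2), (3) or (5).
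\end{Prop}
\begin{proof}
Up to conjugation, the algebras (1)--(3) are the centralizers of the elements $J\in\fsp(V)$ with $J^2=\pm1$. Indeed, if $J^2=1$, the eigenspaces of $J$ are complementary Lagrangian planes and we get (3). If $J^2=-1$, then $\Omega$ is the imaginary part of a Hermitian form on $(V,J)$. Replacing $J$ by $-J$ if necessary, its signature is $(2,0)$ or $(1,1)$, and we get (1) or (2). (On $H\otimes E$ one takes for $J$ the rotation of $E$ through a right angle.) So (1)--(3) are metric. The algebra (5) is metric since it is abelian and has an invertible element.

Conversely, let $\fh$ commute with an invertible $A\in\fsp(V)$, so that it preserves the generalized eigenspaces $V(\lambda)$ of $A$. If no eigenvalue is purely imaginary, let $J$ act on $V(\lambda)$ as the scalar $\sgn\operatorname{Re}\lambda$. Failing this, if no eigenvalue is real, let it act as $i\sgn\operatorname{Im}\lambda$. Both functions of $\lambda$ are odd and commute with complex conjugation. Hence $J$ is a real element of $\fsp(V)$, by (a). It satisfies $J^2=\pm1$ and commutes with $\fh$.

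In the remaining case the eigenvalues are $\pm ia$, $\pm b$, with $a,b$ real and nonzero. The two corresponding real planes are symplectic and orthogonal, so that $A=\alpha(p_1^2+q_1^2)+\beta p_2q_2$ in some symplectic basis, with $\alpha\beta\neq0$. The centralizer of $A$ preserves both planes, and a nonzero element of $\fsl_2(\bR)$ spans its own centralizer. Thus the centralizer of $A$ is (5).
\end{proof}

\section{Finite type subalgebras of \texorpdfstring{$\fsp_2(\bR)$}{sp2(R)}}

\subsection{Subalgebras without elements of rank three}\label{sec:even}

\begin{Prop}\label{prop:even}
A subalgebra $\fh\subset\fsp_2(\bC)$ whose elements all have even rank is metric.
\end{Prop}
\begin{proof}
We may assume $\fh\neq0$. Note that $\fh$ contains no nonzero square.

\emph{Case 1: $\fh$ has no nonzero nilpotent element.} Take $X\neq0$ in $\fh$. An eigenvector of $\ad X$ with eigenvalue $\mu\neq0$ maps each $V(\lambda)$ to $V(\lambda+\mu)$, so it is nilpotent. Hence $\ad X$ has no nonzero eigenvalue on $\fh$, that is, $[X_s,\fh]=0$. If $X$ is invertible then so is $X_s$, and we are done. Otherwise $X$ has rank two and we may assume $X=X_s=p_1q_1$, by (c). The grading \eqref{eq:gr1} and Lemma \ref{lem:1} give
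$$\fh=\bC X+(\fh\cap S^2V_2)\subset\bC X+\bC B$$
for some $B\in S^2V_2$ of rank two. Then $X+B$ is invertible and commutes with $\fh$.

\emph{Case 2: $\fh$ has a nonzero nilpotent element $N$.} We may assume $N=p_1p_2$, by (c), and then $\fh\cap S^2P=\bC N$ by Lemma \ref{lem:1}. We have
$$NP=0\;,\qquad Nq_1=-p_2\;,\qquad Nq_2=-p_1\;.$$
Let $\fp=Q\vee P+S^2P$ be the stabilizer of $P$. We first describe $\fh\cap\fp$.

If $Y\in\fh\cap\fp$ then $[N,Y]\in\fh\cap S^2P=\bC N$. Since
$$[N,p_iq_i]=-N\;,\qquad[N,p_1q_2]=-p_1^2\;,\qquad[N,p_2q_1]=-p_2^2\;,$$
the monomials $p_1q_2$ and $p_2q_1$ do not occur in $Y$. Therefore
$$\fh\cap\fp=\bC N+\fa\;,\qquad\text{where}\quad\fa=\fh\cap(\fb_1\oplus\fb_2)\;,\quad\fb_i=\Span(p_iq_i,p_i^2)\;.$$
Now $[\fa,\fa]\subset\fa\cap S^2P=0$, so the projection of $\fa$ to the nonabelian algebra $\fb_i$ has dimension at most one. It is not $\bC p_i^2$, because an element $p_i^2+p_jw$, with $j\neq i$ and $w\in V_j$, either lies in $S^2P$ or has rank three. So the projection is contained in $\bC p_i(q_i+c_ip_i)$ for some $c_i\in\bC$. Replacing $q_i$ by $q_i+c_ip_i$, we get a new symplectic basis, with the same $N$ and $\fp$, in which
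\begin{equation}\label{eq:hp}
\fh\cap\fp\subset\Span(p_1q_1,\;p_2q_2,\;p_1p_2)\;.
\end{equation}

Suppose now that $Y\in\fh$ is not in $\fp$. The operator $(\ad N)^2$ kills $\fp$ and sends $q_1^2,q_1q_2,q_2^2$ to $2p_2^2,2N,2p_1^2$. As $(\ad N)^2Y\in\fh\cap S^2P=\bC N$, we have $Y\in q_1q_2+\fp$ after rescaling. Then
$$[N,Y]\in-(p_1q_1+p_2q_2)+S^2P\;,$$
and the inclusion \eqref{eq:hp} shows that $p_1q_1+p_2q_2\in\fh$. So $\fh$ is compatible with the grading \eqref{eq:gr2}, and $\fh=\bC q_1q_2+(\fh\cap\fp)$.

Whether or not such a $Y$ exists, $\fh\subset\Span(p_1q_1,p_2q_2,p_1p_2,q_1q_2)$. Hence $\fh$ commutes with the invertible element $p_1q_1-p_2q_2$.
\end{proof}

\subsection{Subalgebras with a non-nilpotent element of rank three}\label{sec:mixed}

\begin{Prop}\label{prop:mixed}
Let $\fh\subset\fsp_2(\bR)$ have finite type. If $\fh^\bC$ contains a non-nilpotent element $X$ of rank three, then $\fh$ is conjugate to (7) or to a subalgebra of (6).
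\end{Prop}
\begin{proof}
The eigenvalues of $X$ are $\pm\lambda,0,0$ with $\lambda\neq0$. By (a), the image and the kernel of $X^2$ are orthogonal symplectic planes, and $X$ is nilpotent of rank one on the latter. After rescaling, $X=p_1q_1+\epsilon p_2^2$ in some symplectic basis of $V^\bC$.

By (b), $\fh^\bC$ is compatible with the grading \eqref{eq:gr1} and stable under $\ad(p_2^2)$. It contains no nonzero square, so
$$\fh^\bC=q_1U_-+(\bC X+\fc)+p_1U_+\;,$$
where $U_\pm\subset V_2$ and $\fc\subset S^2V_2$ are stable under $p_2^2$. This element acts nilpotently on $V_2$ and on $S^2V_2$, with kernels $\bC p_2$ and $\bC p_2^2$. Hence $\fc=0$, and each of $U_\pm$ is zero or contains $p_2$. The brackets
$$[p_1p_2,q_1p_2]=-p_2^2\;,\qquad[wp_2,wq_2]=-w^2\quad(w\in V_1)$$
show that $U_+$ and $U_-$ are not both nonzero and that neither is $V_2$. Thus
\begin{equation}\label{eq:mixed}
\fh^\bC=\bC X\qquad\text{or}\qquad\fh^\bC=\bC X+\bC wp_2\;,
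\end{equation}
where $w\in V_1$ is an eigenvector of $X$ and $p_2$ spans $\ker X$.

In the second case $[X,wp_2]=\pm wp_2$, so that every $X+t\,wp_2$ is conjugate to $X$ under $\exp(\bC wp_2)$. In both cases, then, $\fh$ itself has a non-nilpotent element of rank three, and we may take $X$ real from the start. After rescaling, there is a real symplectic basis in which
$$X=p_1q_1+\epsilon p_2^2\qquad\text{or}\qquad X=p_1^2+q_1^2+\epsilon p_2^2\;.$$
For the first form, formula \eqref{eq:mixed} says that $\fh$ lies in $\Span(X,q_1p_2)$ or in $\Span(X,p_1p_2)$. The former is (6), and the substitution $(p_1,q_1)\mapsto(q_1,-p_1)$ takes the latter to (6) with the opposite $\epsilon$. For the second form the line $\bC wp_2$ is not real, so it cannot be the derived algebra of $\fh^\bC$. Hence $\fh=\bR X$, which is (7) with the indices exchanged.
\end{proof}

\subsection{Subalgebras with a nilpotent element of rank three}\label{sec:nilp}

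\begin{Prop}\label{prop:nilp}
Let $\fh\subset\fsp_2(\bR)$ have finite type. If $\fh^\bC$ contains a nilpotent element of rank three, then $\fh$ is conjugate to a subalgebra of (4).
\end{Prop}
\begin{proof}
We claim that, for $\bK=\bR$ or $\bC$, \emph{a finite type subalgebra $\fk\subset\fsp_2(\bK)$ with a nilpotent element $X$ of rank three lies in an irreducible subalgebra $\fs\cong\fsl_2(\bK)$.}

Let $\fs$ be spanned by an $\fsl_2$-triple $(X,T,F)$ in $\fsp_2(\bK)$. Since $\ker X$ is a line $\bK v$, the $\fs$-module $V$ is irreducible, $V\cong S^3\bK^2$. Hence $S^2V=\fs+\fm$, where $\fm\cong S^6\bK^2$ has highest weight vector $v^2$. The centralizer of $X$ is $\Span(X,v^2)$, and it meets $\fk$ in $\bK X$ because $v^2\notin\fk$.

We may assume $\fk\neq\bK X$. As $\ad X$ is nilpotent on $\fk/\bK X$, some $Y\in\fk\setminus\bK X$ satisfies $[Y,X]\in\bK X$. This bracket is not zero, so we can arrange $[Y,X]=2X$. Then $Y-T$ commutes with $X$, and $\fk$ contains $T+cv^2$ for some $c\in\bK$. The automorphism $\exp(t\ad v^2)$ fixes $X$ and sends $T$ to $T-6tv^2$. Replacing the triple by a conjugate one, we may therefore assume $T\in\fk$.

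If an element of $\fk$ had a nonzero component in $\fm$, then applying a power of $\ad X$ and rescaling would give $v^2+S\in\fk$ with $S\in\fs$. But $\ad T$ preserves $\fk$, and it has the eigenvalue $6$ on $v^2$ and the eigenvalues $0,\pm2$ on $\fs$. We would get $v^2\in\fk$, which is impossible. This proves the claim.

By the claim, $\fh^\bC$ lies in an irreducible $\fsl_2(\bC)$, all of whose nonzero nilpotent elements have rank three. One of them belongs to $\fh$. This is clear if $\dim\fh=1$. If $\dim\fh=2$, take a generator of $[\fh,\fh]$. If $\dim\fh=3$, then $\fh$ is a real form of $\fsl_2(\bC)$. It is not metric, as $\fh^\bC$ has an element of odd rank, so it is not compact and $\fh\cong\fsl_2(\bR)$.

The claim for $\bK=\bR$ now puts $\fh$ in a subalgebra $\fs\cong\fsl_2(\bR)$ with $V\cong S^3\bR^2$. The invariant symplectic form on $S^3\bR^2$ is unique up to a factor. An element $g\in\mathrm{GL}_2(\bR)$ normalizes $\fsl_2(\bR)$ and multiplies this form by $(\det g)^3$, which takes every nonzero real value. So $\fs$ is conjugate to (4) by a symplectic transformation.
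\end{proof}

\subsection{Proof of Theorem \ref{thm:1} and Corollary \ref{cor:1}}\label{sec:proof}

\emph{The list is complete.} Let $\fh$ have finite type. By Lemma \ref{lem:1}, $\fh^\bC$ has no element of rank one. If it has an element of rank three, Proposition \ref{prop:mixed} or \ref{prop:nilp} applies. Otherwise $\fh^\bC$ is metric by Proposition \ref{prop:even}, hence so is $\fh$, and Proposition \ref{prop:metric} applies.

\medskip
\emph{Every algebra $\fh$ of the list has $\fh^{(1)}=0$.} We know this for the metric algebras (1), (2), (3) and (5). In the other cases $\fh^\bC$ contains no nonzero square. For (7) this is evident. For (4), a nonzero element of $\fsl_2(\bC)$ has rank $3$ or $4$ on $S^3\bC^2$. For (6), the general element $(ap_1+bp_2)q_1+a\epsilon p_2^2$ has rank $3$ if $a\neq0$ and rank $2$ if $a=0\neq b$.

Suppose that $f\neq0$ is a cubic whose first derivatives lie in $\fh^\bC$, and let $r\leq\dim\fh\leq3$ be the dimension of their span. After a linear change of variables $f$ depends on $r$ variables only. In other words $f\in S^3U$ with $\dim U=r$, and $\dim(\fh^\bC\cap S^2U)\geq r$. If $r=1$ we get a square, and $r=2$ contradicts part 2 of Lemma \ref{lem:1}. If $r=3$, then $\fh$ is the irreducible algebra (4), and yet $\fh^\bC\subset S^2U$ preserves $U$. So there is no such $f$.

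Consequently all subalgebras of (1)--(7) have zero first prolongation, and in particular finite type. This proves the first assertion of Theorem \ref{thm:1}, the bound on the dimension and Corollary \ref{cor:1}.

\medskip
\emph{Every algebra $\fh$ of the list is maximal.} Let $\fh'\supset\fh$ have finite type. It suffices to see that $\dim\fh'\leq\dim\fh$. For (1)--(3) this is the bound on the dimension. For (4) it follows from Proposition \ref{prop:nilp} applied to $\fh'$. For (6) and (7) it follows from Proposition \ref{prop:mixed}, since the elements of (6) have real eigenvalues and the generator of (7) does not.

Finally let $\fh$ be (5). It is its own centralizer, by the proof of Proposition \ref{prop:metric}. Its elements have imaginary eigenvalues on $V_1$ and real eigenvalues on $V_2$, so none of them satisfies $J^2=\pm1$. Hence $\fh'$ is not conjugate to a subalgebra of (1), (2) or (3). Nor is it conjugate to a subalgebra of (4), (6) or (7), which have no $2$-dimensional abelian subalgebra. Only (5) remains, and $\dim\fh'\leq2$.\qed

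\begin{Rem}
Corollary \ref{cor:1} does not extend to dimension $6$. The abelian subalgebra $\fh=\Span(p_1p_2,p_1p_3,p_2p_3)$ of $\fsp_3(\bR)$ has $\fh^{(1)}=\bR p_1p_2p_3$ and $\fh^{(2)}=0$.
\end{Rem}

\section{Finite-dimensional graded subalgebras of \texorpdfstring{$\fsp(V)^{(\infty)}$}{the full prolongation}}\label{sec:graded}

In this section we prove Theorem \ref{thm:2}. The use of the Levi decomposition in such questions is classical, cf.\ \cite{KN}. We need three general facts on a finite-dimensional real Lie algebra $\fg$ with radical $\fr$:
\begin{itemize}
\item a completely reducible group of automorphisms of $\fg$ preserves some Levi subalgebra \cite{Mos};
\item the elements of $[\fg,\fr]$ are $\ad$-nilpotent \cite[Ch.\ II]{Jac};
\item in (d), one may take for $T$ any element of the image of $\ad X$ such that $[T,X]=2X$ (Morozov's lemma, \cite[Ch.\ III, \S11]{Jac}).
\end{itemize}

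\begin{proof}[Proof of Theorem \ref{thm:2}]
Applying the first fact to the automorphisms which multiply $\fg^j$ by $t^j$, we get a Levi decomposition $\fg=\fl+\fr$ with graded summands.

Suppose that $\fl$ contains a nonzero $v\in V=\fg^{-1}$. It is $\ad$-nilpotent, so it belongs to an $\fsl_2$-triple $(v,T,F)$ in $\fl$. The components $T^0$, $F^1$ of degrees $0$ and $1$ satisfy $T^0=[v,F^1]$ and $[T^0,v]=2v$, so by Morozov's lemma we may assume $T\in\fh$. As $[v,V]=0$, the eigenvectors of $T$ in $V$ are highest weight vectors of the finite-dimensional $\fsl_2$-module $\fg$. The eigenvalues of $T$ on $V$ are therefore nonnegative, and one of them is $2$. This is impossible, since $T\in\fsp(V)$ has trace zero.

Hence $V\subset\fr$. If $\fg^1\neq0$, then $\fn=[\fg^1,V]\subset[\fg,\fr]$ is a nonzero ideal of $\fh$ which consists of nilpotent endomorphisms of $V$. By Engel's theorem, the $\fh$-invariant subspace
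$$U=\{u\in\fn V\mid\fn u=0\}$$
is not zero. It is isotropic, because $\Omega(u,Xw)=-\Omega(Xu,w)=0$ for all $u\in U$, $X\in\fn$ and $w\in V$.
\end{proof}

\end{document}
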